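\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Exact Dynamical Stability of Expansion-free Stars in Einstein Gauss-Bonnet and Lovelock Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper solves the radial stability problem for expansion-free,
non-dissipative anisotropic matter around a vacuum cavity. The analysis
covers five dimensional Einstein Gauss-Bonnet gravity and every other
Lovelock theory, with no Newtonian or post Newtonian expansion. For any
elastic law of anisotropy, the field equations and junction conditions
reduce exactly to two ordinary differential equations, with the total mass
as a first integral. This gives a necessary and sufficient condition for
nonlinear stability, together with explicit formulas for the frequency and
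the critical shear stiffness. For compressible matter the same frequency
bounds the fundamental one from above, with an explicit error estimate, so
the instability occurs however stiff the matter is against compression.
Shells without radial pressure or shear stiffness are unstable in Einstein
gravity, but are proved stable above an explicit value of the Gauss-Bonnet
coupling, for every density profile. It is also shown that the geodesic
model used earlier has no solution of positive mass, and that the adiabatic
index relation alone cannot decide stability.
\end{abstract}

\section{Introduction}

A static stellar model is of physical use only if it survives small
disturbances. For a perfect fluid in general relativity (GR), Chandrasekhar
\cite{Ch} reduced this question to a Sturm-Liouville problem governed by the
adiabatic index $\Gamma_1$. His analysis was extended to anisotropic fluids
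by Chan et al. \cite{CHS} and to elastic stars by Karlovini et al.
\cite{KSZ}.

Motions with vanishing expansion scalar go back to Skripkin \cite{Sk}.
Herrera et al. \cite{HSW} showed that they require a central cavity, and
particular models were examined in \cite{HLS09,DP}. Herrera, Le Denmat and
Santos \cite{HLS} perturbed a static shell under this condition and found
that $\Gamma_1$ drops out at Newtonian and post Newtonian (pN) order. Their
scheme has since been carried over to other sources and theories, for
instance in \cite{SA,cyl}. It is linear and approximate, and the growth rate
enters it as a free parameter. In a separate line of work, LeMaitre and
Poisson \cite{LP} treated thin shells in GR exactly. Le \cite{Le} recently
proved linear radial stability of weakly gravitating thick elastic shells in
four dimensional GR by energy estimates, and showed that compression can
produce unbounded gradients in the nonlinear regime.

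In more than four dimensions, the metric theories with second order field
equations are those of Lovelock \cite{Lo}. The simplest beyond GR is Einstein
Gauss-Bonnet (EGB) gravity, whose black holes were found by Boulware and
Deser \cite{BD}. Maeda et al. \cite{MWR} gave the spherical field equations
of the general theory in terms of a quasi-local mass. Static anisotropic
stars and thin shells have been studied in \cite{Ha} and \cite{Bu}. Abbas and
Sarwar \cite{AS} applied the scheme of \cite{HLS} to a geodesic source in
five dimensional EGB gravity. They obtained a dynamical equation at pN order
and examined the signs of its two sides graphically, for selected parameters.

Here the expansion-free problem is solved without approximation. Two of the
underlying ideas are classical. In Newtonian mechanics, the radial motion of
an incompressible body with a cavity has one degree of freedom \cite{Ra,GS}.
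In GR, stable stars minimize the mass at fixed matter content \cite{HTWW}. To
our knowledge, the exact relativistic reduction and the resulting nonlinear
criterion are new even in GR.

The plan is as follows. Section \textbf{2} contains the field equations and
junction conditions. Section \textbf{3} reduces them to a planar system
(Theorem 1). Section \textbf{4} develops the first order perturbations.
Section \textbf{5} gives the stability criterion, which is the main result
(Theorem 2), followed by the effects of compressibility (Theorem 3) and of
the Gauss-Bonnet term (Theorem 4). The last section is a summary.

\section{Interior Matter Distribution and Lovelock Field Equations}

We work in $n+2\geq4$ dimensions with the Lagrangian
$(\mathcal R-2\Lambda+\alpha\mathcal L_{GB}+\cdots)/16\pi G$, where the dots
stand for higher Lovelock terms. Units are chosen so that $16\pi G=n$. In
spherical symmetry the couplings enter only through the polynomial
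\begin{equation}
W(\psi)=-\frac{2\Lambda}{n(n+1)}+\psi+\sum_{2\leq k\leq (n+1)/2}\alpha_k\psi^k,
\qquad \alpha_2=(n-1)(n-2)\alpha .
\end{equation}
Five dimensional EGB gravity has $n=3$ and $W=\psi+2\alpha\psi^2$.

The matter fills the region $0\leq v\leq V$ of the comoving metric
\begin{equation}
ds^2=-N^2dt^2+B^2dv^2+R^2d\Omega_n^2 ,
\end{equation}
where $N,B,R$ are smooth positive functions of $t$ and $v$. It has energy
density $\mu$, radial pressure $P$ and tangential pressure $P_\perp$, and no
heat flux. We write $\Pi=P_\perp-P$. A dot denotes $\partial_t$, and
subscripts that name a variable denote partial derivatives. Define
\begin{equation}
U=\frac{\dot R}{N},\qquad E=\frac{R_v}{B},\qquad
\psi=\frac{1+U^2-E^2}{R^2},\qquad m=R^{n+1}W(\psi).
\end{equation}
Up to a constant factor, $m$ is the generalized Misner-Sharp mass. Throughout
we assume that $E>0$ and that $\psi$ stays in one interval on which
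$W_\psi>0$. Then $\psi$ is a function of $(R,m)$, and with
$f(R,m)=1-R^2\psi$ we have
\begin{equation}\label{f}
E^2=f+U^2,\qquad f_m=-\frac{1}{R^{n-1}W_\psi},\qquad
f_R=\frac{R\,[(n+1)W-2\psi W_\psi]}{W_\psi}.
\end{equation}

The field equations in the $(t,v)$ plane, with covariant derivative $D_i$,
are \cite{MWR}
\begin{equation}
T_{ij}=-\frac{2W_\psi}{R}\left(D_iD_jR-g_{ij}D^2R\right)
-\left[(n+1)W-2\psi W_\psi\right]g_{ij}.
\end{equation}
In the orthonormal comoving frame they read
\begin{align}
&\frac{\dot U}{N}+\mathcal G=\frac{EN_v}{NB},\qquad
\mathcal G\equiv\tfrac12\left(f_R-PR^nf_m\right),\label{rad}\\
&U_v=\frac{R_v\dot B}{NB},\label{mom}
\end{align}
and $E_v/B-U\dot B/(NB)=\frac12(f_R+\mu R^nf_m)$. By (\ref{mom}) and the $v$
derivative of $E^2-U^2=f$, the last equation is equivalent to
$m_v=\mu R^nR_v$. We introduce
\begin{equation}
J=BR^n,\qquad e=J\mu,\qquad Y=-\frac{nJ\Pi}{R},
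\end{equation}
so that the expansion scalar is $\Theta=\dot J/(NJ)$. The definition of $E$
and the mass equation become
\begin{equation}\label{con}
R_v=JER^{-n},\qquad m_v=eE .
\end{equation}
The conservation laws are
\begin{align}
&\dot e=-P\dot J+Y\dot R,\label{en}\\
&P_v+(\mu+P)\frac{N_v}{N}+\frac{YR_v}{J}=0.\label{eu}
\end{align}
Since $E>0$, the angular field equations follow from these by the Bianchi
identity. Thus (\ref{rad}), (\ref{mom}) and (\ref{con})--(\ref{eu}) form the
full system.

Let $a=R(t,0)$ and $b=R(t,V)$ be the radii of the two walls. The cavity and
the exterior carry the vacuum metric $-f\,dT^2+dR^2/f+R^2d\Omega_n^2$, with
$m=0$ and $m=M$ respectively. By (\ref{rad}), a wall has the extrinsic
curvatures $E/R$ and $(\dot U/N+\mathcal G)/E$. The same expressions hold on
its vacuum side with $P=0$. The Darmois conditions are therefore
\begin{equation}\label{jc}
m(t,0)=0,\qquad m(t,V)=M=\text{const},\qquad P(t,0)=P(t,V)=0 .
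\end{equation}

If $\Theta=0$, we can relabel the layers so that $J=1$. Then $v$ measures
proper volume, and (\ref{mom}) becomes $(UR^n)_v=0$. As in GR \cite{HSW},
\begin{equation}\label{q}
U=\frac{q(t)}{R^n}.
\end{equation}

The model of \cite{AS} has in addition $N=1$. Take $\Lambda=0$, all
$\alpha_k\geq0$, and the branch containing $\psi\geq0$. At the inner wall,
(\ref{rad}) and (\ref{jc}) give $\ddot a=0$. Since $q=a^n\dot a=b^n\dot b$,
it follows that $\dot q=nq^2/a^{n+1}$ and
\[
\ddot b=\frac{nq^2}{b^n}\left(\frac1{a^{n+1}}-\frac1{b^{n+1}}\right)\geq0 .
\]
At the outer wall, however, (\ref{rad}) gives $\ddot b=-f_R(b,M)/2$. This is
negative for $M>0$, because $\psi>0$ there and
$(n+1)W-2\psi W_\psi=(n-1)\psi+\sum(n+1-2k)\alpha_k\psi^k$. This
contradiction proves the following.

\begin{proposition}
For $\Lambda=0$ and $\alpha_k\geq0$, no geodesic expansion-free solution with
a cavity, static or moving, satisfies (\ref{jc}) with $M>0$ on the branch
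$\psi\geq0$.
\end{proposition}

A related obstruction for dust in GR appears in \cite{HLS09}. From now on the
lapse $N$ is kept general.

\section{The Exact Expansion-free Dynamical Equations}

When $J=1$, a layer is stretched tangentially in proportion to $R$ and
radially in proportion to $R^{-n}$. Its strain is fixed by $R$ alone. For
elastic matter the anisotropy is therefore a prescribed smooth function
$\Pi(v,R)$, which we leave arbitrary. Equation (\ref{en}) integrates to
\begin{equation}\label{law}
\mu=\mu(v,R),\qquad \mu_R=Y=-\frac{n\Pi}{R}.
\end{equation}
We call $\mu(v,R)$ the material law. The pressure $P$ is the reaction that
maintains $\Theta=0$. Section \textbf{4} shows that this closure includes
every expansion-free normal mode with real squared frequency.

Put $w=q^2/2$. At each instant, (\ref{con}) is the initial value problem
\begin{equation}\label{ode}
R_v=ER^{-n},\qquad m_v=\mu(v,R)E,\qquad (R,m)|_{v=0}=(a,0),
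\end{equation}
with $E=[f(R,m)+2wR^{-2n}]^{1/2}$. Denote its solution by $\Phi(v;a,w)$, and
the value of $m$ at $v=V$ by $M(a,w)$. Both are smooth on the open set of
$(a,w)$ for which the solution reaches $v=V$ with $E>0$.

It remains to impose (\ref{rad}) and (\ref{eu}). We choose $N(t,0)=1$, so
that in this section $t$ is the proper time of the inner wall, and set
\begin{equation}\label{XZ}
X=NR^{-n},\qquad Z=-NP,\qquad \mathcal D=X\partial_R+Z\partial_m+\dot q\,\partial_w .
\end{equation}
Treating $E$ as a function of $(R,m,w)$ and using $\dot R=NqR^{-n}$, we find
\[
ER^n\,\mathcal DE=N\mathcal G+\frac{\dot q}{R^n}-\frac{nNq^2}{R^{2n+1}}
=N\mathcal G+\dot U .
\]
Hence (\ref{rad}) says that $N_v=\mathcal DE$, which is equivalent to
$X_v=\mathcal D(ER^{-n})$. Multiplied by $N$, Eq.~(\ref{eu}) is
$Z_v=\mu N_v+\mu_REX$. The pair (\ref{rad}), (\ref{eu}) is thus equivalent to
\begin{equation}\label{var}
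X_v=\mathcal D(ER^{-n}),\qquad Z_v=\mathcal D(\mu E).
\end{equation}
This is exactly the variational system of (\ref{ode}). The inner junction
condition gives $(X,Z)=(a^{-n},0)$ at $v=0$, so its unique solution is
\begin{equation}\label{sol}
(X,Z)=a^{-n}\Phi_a+\dot q\,\Phi_w .
\end{equation}
The outer condition $Z(t,V)=0$, together with (\ref{q}) at $v=0$, yields
\begin{equation}\label{plane}
\dot a=\frac{q}{a^n},\qquad M_w\,\dot q=-\frac{M_a}{a^n}.
\end{equation}

Conversely, take a solution of (\ref{plane}) with $M_w\neq0$, along which the
$X$ of (\ref{sol}) is positive on $[0,V]$. Define $(R,m)=\Phi$, $B=R^{-n}$,
$N=R^nX$, $P=-Z/N$, and $\Pi$ by (\ref{law}). Then
\[
(\dot R,\dot m)=\dot a\,\Phi_a+q\dot q\,\Phi_w=q\,(X,Z).
\]
The first component gives (\ref{q}), and hence (\ref{mom}). Since also
$R_v/B=E$, the function $m$ is the mass function of this metric. The second
component shows that $M$ is constant. Equations (\ref{con}) and (\ref{en})
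hold by construction, (\ref{rad}) and (\ref{eu}) follow from (\ref{var}), and
$P$ vanishes on both walls. We have proved the following.

\begin{theorem}
For any material law, every expansion-free solution obeying (\ref{jc}) has
$(R,m)=\Phi(v;a,q^2/2)$, with $N$ and $P$ given by (\ref{XZ}) and
(\ref{sol}), and with $(a,q)$ solving (\ref{plane}). Conversely, every
solution of (\ref{plane}) with $M_w\neq0$ and $X>0$ gives such a spacetime.
The mass $M(a,q^2/2)$ is a first integral.
\end{theorem}

Motions of any amplitude in this domain thus follow the level curves of one
function of two variables. Static shells correspond to $q=0$, $M_a=0$.

Skripkin's fluid, with constant $\mu$, is included. For it
$m=\mu(R^{n+1}-a^{n+1})/(n+1)$ and $N=\mu/(\mu+P)$, and the outer junction
conditions require $b^{n+1}-a^{n+1}$ to be constant. For $\Lambda=0$ and
small $\mu$ and $q$, the hypotheses of the theorem follow by continuity after
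dividing $M$ by $\mu$. This differs from the conclusion of \cite{HLS09} that
the junction conditions exclude this fluid. The time dependent term $a^{n+1}$
in $m$ is essential.

\section{The Perturbation Scheme}

Consider a static shell with $J=1$, and assume that $h\equiv\mu+P>0$ on
$[a,b]$. A prime denotes $d/dR=R^nE^{-1}\partial_v$ along this background. We
now normalize $N(b)=E(b)$, which makes $t$ the Killing time of the exterior.
The static equations are
\begin{equation}\label{st}
m'=\mu R^n,\qquad E^2=f,\qquad \nu\equiv\frac{N'}{N}=\frac{\mathcal G}{E^2},
\qquad P'=-h\nu-Y .
\end{equation}
They imply
\begin{equation}\label{gam}
\gamma\equiv\left(\ln\frac NE\right)'=-\frac{hR^nf_m}{2E^2}>0 .
\end{equation}
We shall need the positive weights and the shear stiffness
\begin{equation}
\varphi=\frac{N^3}{ER^n},\qquad \mathcal I=\frac{hN}{E^3R^n},\qquad
S=-R\,\frac{\partial\Pi}{\partial R}\bigg|_{v,J}.
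\end{equation}
For a weakly strained isotropic solid, $S$ is $2(n+1)$ times the shear
modulus. The background does not restrict $S$. Indeed, if the subscript $0$
marks static values, any profile $S(v)$ is realized by the law
\begin{equation}\label{log}
\mu=\mu_0(v)-n\Pi_0(v)\,x+\tfrac n2S(v)\,x^2,\qquad x=\ln\frac{R}{R_0(v)} .
\end{equation}

Two kinds of matter can be treated together. One is the expansion-free matter
of Section \textbf{3}. The other is compressible elastic matter, with an
energy function $e(v,R,J)$ for which $P=-e_J$ and $Y=e_R$. Let
$\xi=\delta R$, $j=\delta J$ and $p=\delta P$ be the perturbations at fixed
$v$, with $j=0$ for the first kind. In both cases $\delta e=-Pj+Y\xi$.

Put $y=\delta m+PR^n\xi$. Varying (\ref{f}) and (\ref{con}) gives
\begin{align*}
\frac{\delta E}{E}&=\nu\xi+\frac{f_my+\delta(U^2)}{2E^2},\\
\xi'&=j+\frac{\delta E}{E}-\frac{n\xi}{R},\qquad
(\delta m)'=R^n\left(\delta e+\mu\frac{\delta E}{E}\right).
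\end{align*}
With (\ref{st}), the last two equations give $y'=hR^n(\delta E/E-\nu\xi)$.
Using (\ref{gam}), we obtain
\begin{equation}\label{y}
\left(\frac{Ny}{E}\right)'=\frac{hNR^n}{2E^3}\,\delta(U^2),\qquad y(a)=0 .
\end{equation}
First apply this identity to the variation of $w$ in (\ref{ode}), for which
$\delta(U^2)=2R^{-2n}$. Since $P(b)=0$ and $N(b)=E(b)$, it gives
\begin{equation}\label{I}
M_w=I\equiv\int_a^b\mathcal I\,dR>0 .
\end{equation}
Next apply it to a first order motion, for which $\delta(U^2)=0$. Then $y=0$
and $\delta E=E\nu\xi$. Writing $\xi=NR^{-n}\zeta$, we get
\begin{equation}\label{j}
j=\xi'-\nu\xi+\frac{n\xi}{R}=NR^{-n}\zeta' .
\end{equation}
Expansion-free perturbations are those with $\zeta=\zeta(t)$.

Eliminating $N_v$ between (\ref{rad}) and (\ref{eu}) gives the exact equation
\begin{equation}\label{eom}
(e+JP)\left(\frac{\dot U}{N}+\mathcal G\right)+ER^nP_v+E^2Y=0 .
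\end{equation}
With $\tilde p=p+nP\xi/R$, its ingredients vary as follows:
\begin{align*}
\delta(e+JP)&=Y\xi+p, &
h\,\delta\mathcal G&=\tfrac12h\mathcal F\xi+E^2\gamma\tilde p,\\
\delta(ER^nP_v)&=E^2\left[p'+P'\left(\nu+\frac nR\right)\xi\right], &
\delta(E^2Y)&=E^2\left[2\nu Y\xi+\frac{n(S+\Pi)}{R^2}\xi+e_{RJ}\,j\right].
\end{align*}
Here $\mathcal F=f_{RR}-2PR^nf_{Rm}+P^2R^{2n}f_{mm}$. Differentiating
$W(\psi)=m/R^{n+1}$ twice, we find
\begin{equation}
\mathcal F=-2\psi-\frac{(n+1)(n-2)W+2(n-1)P}{W_\psi}
+\frac{W_{\psi\psi}\,[(n+1)W+P]^2}{W_\psi^3}.
\end{equation}
We substitute these variations in (\ref{eom}), replace $p$ by $\tilde p$, and
remove $\xi'$ and $P'$ with (\ref{j}) and (\ref{st}). The result is
\[
\frac{h\ddot\xi}{N^2E^2}+\tilde p'+(\nu+\gamma)\tilde p+c\,j+\mathcal V\xi=0,
\]
where $c=e_{RJ}-nP/R$ and
\begin{equation}\label{V}
\mathcal V=\frac{n(S+P_\perp+nP)}{R^2}-\frac{2n\nu P_\perp}{R}-h\nu^2
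+\frac{h\mathcal F}{2E^2}.
\end{equation}
The integrating factor is $N^2/E$, so that
\begin{equation}\label{lin}
\mathcal I\ddot\zeta+\left(\frac{N^2\tilde p}{E}\right)'
+\varphi\,(c\zeta'+\mathcal V\zeta)=0,\qquad \tilde p(a)=\tilde p(b)=0 .
\end{equation}
No other condition arises. The linearization of (\ref{mom}) is the time
derivative of (\ref{j}), and (\ref{rad}) determines $\delta N$ by a
quadrature.

In the expansion-free case $\zeta'=0$, and integration of (\ref{lin}) across
the shell gives
\begin{equation}\label{K}
I\ddot\zeta+K\zeta=0,\qquad K\equiv\int_a^b\varphi\,\mathcal V\,dR .
\end{equation}

Earlier work \cite{HLS,AS} imposes $p=\Gamma_1P\,\delta\mu/h$ in place of a
law for $\Pi$. Since $\xi$ has no zeros, each expansion-free normal mode with
real $\omega^2$ has $\delta\Pi=-S\xi/R$ for some profile $S$, so such modes
are covered by (\ref{K}). Now $\delta\mu=Y\xi$, and the $\Gamma_1$ relation
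gives $\tilde p=P(\Gamma_1Y/h+n/R)\xi$. This vanishes on both walls
automatically. For $\ddot\zeta=-\omega^2\zeta$, Eq.~(\ref{lin}) becomes
\[
\varphi\mathcal V=\omega^2\mathcal I-
\left[\varphi P\left(\frac{\Gamma_1Y}{h}+\frac nR\right)\right]' ,
\]
which can be solved pointwise for $S$, whatever the value of $\omega^2$.
Together with (\ref{log}), this gives the following.

\begin{proposition}
Given a static shell with $h>0$, any $\Gamma_1$ and any real $\omega^2$,
there is a material law with this background whose expansion-free mode obeys
the $\Gamma_1$ relation and has squared frequency $\omega^2$.
\end{proposition}

Stability therefore cannot be decided from the background and $\Gamma_1$
alone. The stiffness $S$ must be specified.

\section{Dynamical Stability beyond the Post Newtonian Terms}

Let $a_0$ be the inner radius of a static shell with $h>0$. We call the shell
\emph{nonlinearly stable} if expansion-free solutions that start sufficiently
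near $(a,q)=(a_0,0)$ exist for all time, and keep $R$, $U$, $m$, $\mu$, $P$,
$P_\perp$ and $N/N|_{v=0}$ uniformly as close as desired to their static
values. By Theorem 1 and (\ref{I}), these fields are smooth functions of
$(v,a,q)$ near the equilibrium. The question is thus one of Lyapunov
stability for (\ref{plane}).

By (\ref{I}) and continuity, for all small $\epsilon$ we have $X>0$ and
$I/2<M_w<2I$ on the square $|a-a_0|\leq\epsilon$, $|q|\leq\epsilon$. On this
square
\begin{equation}\label{two}
M(a,0)+\tfrac14Iq^2\leq M(a,q^2/2)\leq M(a,0)+Iq^2 .
\end{equation}
Write $M_0=M(a_0,0)$. There are two cases.

Suppose first that $M(a,0)>M_0$ at points arbitrarily close to $a_0$ on both
sides. Choose such points $a_-<a_0<a_+$ in the square, so close that
$M(a,0)>M_0-I\epsilon^2/8$ between them. All data sufficiently near $(a_0,0)$
have a mass below $M(a_-,0)$, $M(a_+,0)$ and $M_0+I\epsilon^2/8$. The mass is
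conserved. By (\ref{two}), $a$ can never reach $a_\pm$ and $|q|$ can never
reach $\epsilon$. The solution is therefore global and stays in the square.
This argument uses only strict inequalities, and $\Phi$, $\Phi_a$, $\Phi_w$
depend continuously on the law in the $C^1$ norm. Hence it also applies when
the smooth law $\mu(v,R)$ is slightly changed in $C^1$. In particular it
covers independent perturbations of the initial density profile.

Otherwise, for some small $\epsilon$ we have $M(a,0)\leq M_0$ on one side,
say on $[a_0,a_0+\epsilon]$. Start at $(a_0,q_0)$ with $q_0>0$ arbitrarily
small. While the orbit is in the right half of the square, (\ref{two}) gives
$Iq^2\geq M-M_0\geq Iq_0^2/4$. Thus $q\geq q_0/2$, and $\dot a$ has a
positive lower bound. The orbit leaves the square in finite time. For the
other side, take $q_0<0$.

It remains to compute $M_{aa}$. Linearization of (\ref{plane}) gives the
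squared frequency $M_{aa}/(a_0^{2n}I)$ in the proper time $N(a_0)t$ of the
inner wall. The derivative of a family of exact solutions also obeys
(\ref{K}). Comparing the two, we get
\begin{equation}
M_{aa}(a_0,0)=\frac{a_0^{2n}}{N(a_0)^2}\,K .
\end{equation}
If $K>0$, the equilibrium is a nondegenerate minimum of the first integral,
and the nearby orbits are closed. If $K<0$, it is a hyperbolic saddle, whose
unstable manifold has one branch on each side of $a_0$. Finally, $K$ is
affine in $S$. It has the sign of $\bar S-S_c$, where
\begin{align}
\bar S&=\frac{\int_a^b\varphi R^{-2}S\,dR}{\int_a^b\varphi R^{-2}dR},\nonumber\\
S_c&=\frac{\displaystyle\int_a^b\varphi\left[\frac{2\nu P_\perp}{R}
-\frac{P_\perp+nP}{R^2}+\frac hn\left(\nu^2-\frac{\mathcal F}{2E^2}\right)\right]dR}
{\int_a^b\varphi R^{-2}dR}.\label{Sc}
\end{align}
We have arrived at the main result.

\begin{theorem}
In any Lovelock theory, consider a static shell with a cavity, on which
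$E>0$, $W_\psi>0$ and $\mu+P>0$. It is nonlinearly stable under spherical
expansion-free motions if and only if $M(a,0)>M(a_0,0)$ at points arbitrarily
close to $a_0$ on both sides. In particular:
\begin{enumerate}
\item If $\bar S>S_c$, the shell is stable and all nearby motions are
periodic. Their angular frequency in exterior time tends to $\sqrt{K/I}$ as
the amplitude tends to zero.
\item If $\bar S<S_c$, the shell is unstable. There are exact collapsing and
expanding solutions which tend to it as $t\to-\infty$, at the rate
$\exp(\sqrt{-K/I}\,t)$.
\end{enumerate}
\end{theorem}

The threshold (\ref{Sc}) depends on the background only, and it is exact at
any compactness. The first statement of the theorem also decides the marginal
case $\bar S=S_c$.

\subsection*{Compressible matter}

We now drop the condition $\Theta=0$. Let $L=e_{JJ}>0$ be the radial modulus,
which equals $\Gamma_1P$ for a perfect fluid. Then $\tilde p=-(Lj+c\xi)$, and
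(\ref{lin}) becomes
\begin{equation}\label{SL}
\mathcal I\ddot\zeta=(\varphi L\zeta')'-\left[\varphi\mathcal V-(\varphi c)'\right]\zeta,
\qquad (L\zeta'+c\zeta)\big|_{a,b}=0 .
\end{equation}
As a check, take a perfect fluid with $n=2$ and $W=\psi$. The square bracket
is then $\varphi h(P/E^2-4\nu/R-\nu^2)$, and we recover Chandrasekhar's
pulsation equation \cite{Ch}. For elastic matter in four dimensional GR,
pulsation equations were given in \cite{KSZ,Le}.

Problem (\ref{SL}) is a regular Sturm-Liouville problem. Its lowest
eigenvalue is
\begin{equation}
\omega_0^2=\min_{\zeta\neq0}\frac{Q[\zeta]}{\int_a^b\mathcal I\zeta^2dR},\qquad
Q[\zeta]=\int_a^b\varphi\left(L\zeta'^2+2c\zeta\zeta'+\mathcal V\zeta^2\right)dR,
\end{equation}
where the minimum is over $H^1(a,b)$. The choice $\zeta=1$ gives
$\omega_0^2\leq K/I$. For a lower bound, define
\begin{equation}
H(R)=\int_a^R\left(\varphi\mathcal V-\frac KI\,\mathcal I\right)dR,\qquad
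\Delta=\max_{[a,b]}\frac{(\varphi c-H)^2}{\varphi L\,\mathcal I}.
\end{equation}
Since $H(a)=H(b)=0$, integrating by parts and completing the square give
\[
Q[\zeta]-\frac KI\int_a^b\mathcal I\zeta^2dR
=\int_a^b\left[\varphi L\zeta'^2+2(\varphi c-H)\zeta\zeta'\right]dR
\geq-\Delta\int_a^b\mathcal I\zeta^2dR .
\]
Moreover, a constant is an eigenfunction of (\ref{SL}) precisely when
$\varphi c=H$, that is, when $\Delta=0$. This proves the following.

\begin{theorem}
For a compressible elastic shell with $h>0$ and $L>0$,
\begin{equation}
\frac KI-\Delta\leq\omega_0^2\leq\frac KI .
\end{equation}
If $\bar S<S_c$, the shell is linearly unstable for every $L$, with growth
rate at least $\sqrt{-K/I}$. If $K>I\Delta$, it is linearly stable against
all radial perturbations. An expansion-free normal mode exists if and only if
$\Delta=0$, and it is then the fundamental mode.
\end{theorem}

Adding $\theta(J-1)^2/2$ to $e$ raises $L$ by $\theta$ and leaves the
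background, $K$, $c$ and $H$ unchanged. Then $\Delta=O(1/\theta)$. Hence
$S_c$ is also the exact limit of the compressible threshold for large bulk
modulus. In this sense the independence of $\Gamma_1$, found at pN order in
\cite{HLS}, holds to all orders.

\subsection*{The Gauss-Bonnet term in five dimensions}

Take $n=3$ and $W=\psi+2\alpha\psi^2$ with $\alpha\geq0$, on the branch
$\psi\geq0$. Let $\mu(R)$ be any smooth positive profile on $[a,b]$, for
example the power law of \cite{AS}. Following Florides \cite{Fl}, we set
$P=0$. Provided that $f>0$, the static equations and the junction conditions
are solved by
\[
m=\int_a^R\mu R^3dR,\qquad \nu=\frac{f_R}{2f},\qquad P_\perp=\frac{\mu R\nu}{3}.
\]
The mass $M=m(b)$ does not depend on $\alpha$, and (\ref{V}) reduces to
\begin{equation}
\mathcal V=\frac{3S}{R^2}+\mu\left(\frac{f_R/R+f_{RR}}{2f}-3\nu^2\right).
\end{equation}
For $\alpha=0$ we have $f=1-m/R^2$, and therefore
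\begin{equation}\label{GR}
\mathcal V=\frac3{R^2}\left(S-2P_\perp-\frac{9P_\perp^2}{\mu}\right).
\end{equation}
For $\alpha>0$, put $u=(1+8\alpha m/R^4)^{1/2}\geq1$. Then
$f=1-R^2(u-1)/4\alpha$ and $f_R=R(1-1/u)/2\alpha$, which lead to
\begin{align}
K&=3\int_a^b\frac{\varphi S}{R^2}\,dR
+\frac1{2\alpha}\int_0^M\frac{N^3}{E^3R^6}\,\mathcal B\,dm,\label{KGB}\\
\mathcal B&=1-\frac2u+\frac1{u^3}-\frac{3R^2}{8\alpha f}\left(1-\frac1u\right)^2.\nonumber
\end{align}

Suppose now that
\begin{equation}\label{al}
\alpha\geq\max\left\{2M,\ 5b^2,\ \frac{14\,b^{10}}{a^6M}\right\}.
\end{equation}
From $m=R^2(1-f)+2\alpha(1-f)^2$ we get $f\geq1/2$, so the background exists.
Next, $0\leq\nu\leq R/2\alpha$, which gives $0\leq P_\perp\leq\mu/30$ and
$N(a)\geq2^{-1/2}\exp(-1/20)$. By (\ref{gam}), $N/E$ increases from $N(a)$ to
$1$. Hence
\[
\frac1{4b^6}\leq\frac{N^3}{E^3R^6}\leq\frac1{a^6}.
\]
The last term of $\mathcal B$ is at most $3/20$ in magnitude. The sum of the
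first three terms has its minimum $1-\frac43\sqrt{2/3}>-1/10$ at $u^2=3/2$,
and it exceeds $2/3$ for $u\geq6$. So $\mathcal B>-1/4$ everywhere, and
$\mathcal B>1/2$ wherever $m\geq m_1\equiv35b^4/8\alpha$. By (\ref{al}),
$3m_1b^6/a^6<M$. For $S\geq0$, Eq.~(\ref{KGB}) therefore gives
\[
2\alpha K\geq\frac{M-m_1}{8b^6}-\frac{m_1}{4a^6}
\geq\frac{M-3m_1b^6/a^6}{8b^6}>0 .
\]
Combining this and (\ref{GR}) with Theorem 2, we obtain the following.

\begin{theorem}
Consider five dimensional static shells with $P=0$ and any smooth positive
density profile. In Einstein gravity, every such shell with $S\leq2P_\perp$
is unstable. In EGB gravity with a coupling obeying (\ref{al}), the shell
exists, satisfies the dominant energy condition, and is nonlinearly stable
for every $S\geq0$.
\end{theorem}

In particular, the Gauss-Bonnet term alone can stabilize a shell that has no
shear stiffness. Condition (\ref{al}) is only sufficient. The exact condition
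for a stable oscillation at any $\alpha>0$ is the positivity of (\ref{KGB}).

\section{Summary}

We have studied the radial stability of expansion-free anisotropic matter
around a cavity in Lovelock gravity. The geodesic model of \cite{AS} has no
solution of positive mass, and the $\Gamma_1$ relation used in \cite{HLS,AS}
permits any growth rate. Once the lapse is restored and the response of the
anisotropy is specified, the full nonlinear problem becomes the planar system
(\ref{plane}).

Stability is then decided by the single function $M(a,0)$. Apart from the
marginal case, which Theorem 2 also covers, a shell is stable exactly when
its mean shear stiffness exceeds the value (\ref{Sc}). This replaces a
graphical test at pN order by an exact nonlinear criterion, valid in every
dimension and at any compactness. Below the threshold the instability
persists for every compressibility. In five dimensions, a sufficiently large
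Gauss-Bonnet coupling makes the threshold negative for every shell without
radial pressure.

All the results concern spherical, non-dissipative motions. Theorem 2 treats
$\Theta=0$ as a constraint on the matter, which is the limit of infinite bulk
modulus. For finite modulus, Theorem 3 is a linear statement. Condition
(\ref{al}) refers to EGB gravity as an exact classical theory, beyond the
range in which the Gauss-Bonnet term is a small correction. Non-radial
perturbations and heat flux have not been considered.

\end{document}
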